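\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}

\title[A sharp uniqueness criterion]{A sharp uniqueness criterion for radial solutions of $m$-Laplacian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive radial solutions of $-\Delta_m u=f(u)$, $m>1$, $N\ge2$, which either decay at infinity or vanish together with their gradient on a sphere. Let $F$ be the primitive of $f$ and $\beta$ its last zero. We prove uniqueness when $F\le0$ below $\beta$ and
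\[
f>0,\qquad (F/f)'\ge \frac1m-\frac1{d_*}\qquad\text{above }\beta .
\]
For $N>m$ the last inequality is needed only where $uf<m^*F$. Here $d_*=N$ if $N\ge m$. If $N<m$, then $d_*<N$ is determined by a model equation, and it equals $N-2+2\sqrt{(N-1)/(m-1)}$ when $m\ge4N-3$. Counterexamples show that $d_*$ is optimal for every $N$ and $m$.

The criterion contains the $m$-Laplacian uniqueness theorems of Pucci and Serrin, of Serrin and Tang, and, for $N\ge2$, of Pucci, Zhang and Zhong. In particular, the two hypotheses of Serrin and Tang suffice in all dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $m>1$ and $0<R\le\infty$, and let $B_R\subset\R^N$ be the ball of radius $R$ about the origin, with $B_\infty=\R^N$. This paper concerns the radial solutions of
\begin{equation}\label{P}
\begin{cases}
-\Delta_m u=f(u),\quad u>0&\text{in }B_R,\\
u=\partial_\nu u=0&\text{on }\partial B_R,\text{ if }R<\infty,\\
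u(x)\to0\text{ as }|x|\to\infty,&\text{if }R=\infty,
\end{cases}
\end{equation}
where $\Delta_mu=\operatorname{div}(|\nabla u|^{m-2}\nabla u)$. The radius $R$ is one of the unknowns. We write $F(u)=\int_0^uf$, and we put $m^*=Nm/(N-m)$ if $N>m$ and $m^*=\infty$ if $N\le m$.

For $N>m$, Serrin and Tang \cite{SeT} proved that \eqref{P} has at most one radial solution under two hypotheses:
\begin{itemize}
\item[$\mathbf{(H_1)}$] $f\in C(0,\infty)$, and there is $b>0$ such that $f\le0$ on $(0,b]$ and $f>0$ on $(b,\infty)$;
\item[$\mathbf{(H_2)}$] $f\in C^1(b,\infty)$, and $g(u)=uf'(u)/f(u)$ is non-increasing on $(b,\infty)$.
\end{itemize}
They left the range $N\le m$ open. Pucci, Zhang and Zhong \cite[Theorem 1.4]{PZZ} showed that $(H_1)$ alone gives uniqueness for $N=1$. For $2\le N\le m$ they obtained it from $(H_1)$, $(H_2)$ and the further hypothesis
\begin{itemize}
\item[$\mathbf{(H_3)}$] $g>-1$ on $(b,\infty)$.
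\end{itemize}
An earlier theorem of Pucci and Serrin \cite{PuS} treats $N\ge2$ and functions $f\in C^1(0,\infty)$, integrable at $0$, that are negative on $(0,b)$ and positive on $(b,\infty)$. Its main hypothesis is
\begin{equation}\label{PS}
\Big(\frac Ff\Big)'(u)\ge\frac{N-m}{Nm}=\frac1m-\frac1N\qquad\text{for all }u>0,\ u\ne b .
\end{equation}

We give one criterion that contains these results for $N\ge2$, and we find the best constant in it. From now on $N\ge2$. For $d>0$ our hypotheses are:
\begin{itemize}
\item[$\mathbf{(F_1)}$] $f\in C(0,\infty)$, the integral $F$ exists (possibly as an improper integral), and there is $\beta>0$ such that $F\le0=F(\beta)$ on $(0,\beta]$, while $f$ is positive and $C^1$ on $(\beta,\infty)$;
\item[$\mathbf{(F_2)}_d$] $\displaystyle\Big(\frac Ff\Big)'(u)\ge\frac1m-\frac1d$ at every $u>\beta$ for which $uf(u)<m^*F(u)$.
\end{itemize}
Below $\beta$, the function $f$ may change sign any number of times. Condition $(F_2)_d$ becomes weaker as $d$ decreases.

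The best value of $d$ comes from the case of equality in $(F_2)_d$. Put
\begin{equation}\label{model}
\theta=\frac1m-\frac1d,\qquad F_d(u)=(1+\theta u)^{1/\theta}\quad(F_d(u)=e^u\text{ if }\theta=0),
\end{equation}
and let $U$ be the radial solution of $-\Delta_mU=F_d'(U)$ with $U(0)=0$. We call $d$ \emph{monotone} if $|U'|^m/F_d(U)$ is non-decreasing in $r=|x|$. Set
\[
\mu=\frac{N-1}{m-1},\qquad d_-=N-2+2\sqrt\mu,\qquad k=N-1+\mu,
\]
and define
\[
d_*=\begin{cases}N&\text{if }N\ge m,\\
\min\{d\in[d_-,k]: d\text{ is monotone}\}&\text{if }N<m.\end{cases}
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $N\ge2$ and $m>1$.
\begin{itemize}
\item[(i)] If $(F_1)$ and $(F_2)_{d_*}$ hold, then \eqref{P} has at most one radial solution.
\item[(ii)] For every $d\in(0,d_*)$ there is $f\in C^\infty[0,\infty)$ for which \eqref{P} has at least two radial solutions, although $f(0)=0>f'(0)$, $(H_1)$ and $(F_1)$ hold, and $(F/f)'\ge\frac1m-\frac1d$ on all of $(\beta,\infty)$.
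\end{itemize}
\end{theorem}

\begin{theorem}\label{value}
Let $2\le N<m$. The minimum defining $d_*$ exists, and
\[
N-2+2\sqrt\mu\le d_*<N-1+\mu<N .
\]
The first inequality is an equality if $m\ge4N-3$. It is strict if $m$ is sufficiently close to $N$.
\end{theorem}

\begin{corollary}\label{cor}
Let $N\ge2$ and $m>1$. If $(H_1)$ and $(H_2)$ hold, then \eqref{P} has at most one radial solution.
\end{corollary}

Thus $(H_3)$ can be dropped. For example, $f(u)=(2u-1)e^{-u}$ satisfies $(H_1)$ and $(H_2)$ but not $(H_3)$. With the case $N=1$ from \cite{PZZ}, the Serrin--Tang theorem now holds as it stands in every dimension.

\begin{remark}
For $N=m$, condition $(F_2)_{d_*}$ says that $\log F$ is concave on $(\beta,\infty)$. For $N\ge m$ the constant in \eqref{PS} is optimal, but the inequality is needed on a smaller set. For $N<m$ that constant is not optimal. In the range $N<m<4N-3$ we have no closed formula for $d_*$. There it is characterized exactly by the model equation and lies in an explicit interval of length $(1-\sqrt\mu)^2$. Optimality always refers to the class of nonlinearities: $(F_2)_{d_*}$ is not claimed to be necessary for an individual $f$.
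\end{remark}

\begin{remark}\label{powers}
The theorem is also more general than its predecessors when $N>m$. At the end of Section~\ref{s4} we check that it applies to
\begin{equation}\label{three}
f(u)=-\omega u^{q_1}+\lambda u^{q_2}+u^{q_3},\qquad -1<q_1<q_2<q_3\le\min\{q_2+1,\,m^*-1\},
\end{equation}
for all $\omega,\lambda>0$. For $m=2$ and $N\ge6$ this covers $-\Delta u+\omega u=u^q+u^{(N+2)/(N-2)}$ for every $\omega>0$ and every $1<q<\frac{N+2}{N-2}$. This equation was studied at high frequencies in \cite{AIIKN}, where \eqref{PS} is verified for $3\le N\le6$ and $q\ge\frac4{N-2}$. The subcritical equation with $m=2$ is the subject of \cite{SZ}, and we claim no priority for that case.
\end{remark}

We compare solutions at the level $u=\beta$. The behavior above this level forces two quantities to increase with $u(0)$, and the behavior below it forbids this. Several of the tools are classical. Taking $u$ as independent variable and separating solutions by weighted energies goes back to Peletier and Serrin \cite{PeS} and Franchi, Lanconelli and Serrin \cite{FLS}. Differentiation with respect to $u(0)$ is the method of Coffman \cite{Co} and Kwong \cite{Kw}. The function $P$ in \eqref{Pdef} is that of Erbe and Tang \cite{ET}, used for ground states in \cite{PuS}. For $m=2$, lower bounds on $(F/f)'$ imposed only above $\beta$ occur, with further hypotheses, in the work of Cort\'azar, Garc\'ia-Huidobro and Yarur \cite{CGY} on bound states, which overlaps with our case $N=m=2$. The number $d_-$ marks a focus--node transition of the kind found by Joseph and Lundgren \cite{JL}; see \cite{Ko} for the $m$-Laplacian. Other examples of non-uniqueness are in \cite{PeS,DPG}. The proofs below do not rely on any of these results.

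\section{Radial solutions: monotonicity and behavior below $\beta$}

Throughout the paper,
\[
n=N-1,\qquad m'=\frac m{m-1},\qquad k=n+\mu=m\mu=nm',\qquad j=\min\{k,m\}>1 .
\]
Each of the inequalities $\mu<1$, $k<m$, $k<N$ is equivalent to $N<m$. A radial solution is a positive function $u\in C^1[0,R)$ with
\begin{equation}\label{ode}
(r^n|u'|^{m-2}u')'=-r^nf(u),\qquad u'(0)=0,
\end{equation}
that satisfies the boundary condition in \eqref{P}. Put $p=|u'|$ and $E=p^m/m'+F(u)$. Then $dE/dr=-np^m/r$. In this section we assume only $(F_1)$.

\begin{proposition}\label{mono}
A radial solution satisfies $E>0$, $u(0)>\beta$ and $u'<0$ on $(0,R)$. Moreover $E\to0$ as $r\to R$.
\end{proposition}

\begin{proof}
As $r\to R$, $F(u)\to0$ and $E$ is monotone, so $p$ has a limit. The boundary condition forces this limit to be $0$. Hence $E\to0$. Since $u$ is not constant on any interval $(r,R)$, we get $E>0$.

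At a critical point of $u$, including $r=0$, we have $F(u)=E>0$. So $u>\beta$ and $f(u)>0$ there, and $r^n|u'|^{m-2}u'$ is strictly decreasing nearby. Therefore $u'<0$ for small $r>0$, and $u'$ cannot have a first positive zero.
\end{proof}

We may thus regard $r$ and $E$ as functions of the \emph{level} $u$. They solve
\begin{equation}\label{sys}
r_u=-\frac1p,\qquad E_u=\frac{np^{m-1}}r,\qquad\text{where } p=\big[m'(E-F(u))\big]^{1/m}.
\end{equation}
On the set $\{r>0,\ E>F(u)\}$ this system is continuous in $u$ and smooth in $(r,E)$. Its solutions are therefore unique and depend smoothly on their data. Define
\[
Q=rE^{1/j}.
\]

\begin{proposition}\label{sep}
\begin{itemize}
\item[(i)] A radial solution satisfies $rp\ge(\mu-1)\beta$ at the level $\beta$.
\item[(ii)] No two radial solutions satisfy both $E_1(\beta)<E_2(\beta)$ and $Q_1(\beta)<Q_2(\beta)$.
\end{itemize}
\end{proposition}

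\begin{proof}
By \eqref{sys}, $Q_u=E^{1/j-1}p^{-1}\big[(\frac nj-\frac1{m'})p^m-F\big]$. For $0<u\le\beta$ this reads
\begin{equation}\label{Qu}
Q_u=\frac{|F|}{p\,E^{1-1/j}}+\frac{(N-m)_+}m\Big[m'\Big(1+\frac{|F|}E\Big)\Big]^{1/m'} .
\end{equation}
The right-hand side depends only on $u$ and $E$. It is non-negative, and it is non-increasing in $E>0$.

In particular $Q(0+)$ exists. We claim that it is $0$. This is clear if $R<\infty$. If $R=\infty$ and $Q(0+)>0$, then $p^m\ge m'E\ge cr^{-j}$ for large $r$, with $c>0$. Since $j\le m$, this contradicts the integrability of $p$.

(i) Only the case $N>m$ needs proof. Integrating \eqref{Qu} gives $Q(\beta)\ge\frac{N-m}m(m')^{1/m'}\beta$. As $Q=(m')^{-1/m}rp$ at the level $\beta$, this is the assertion.

(ii) Suppose that both inequalities hold, and let $u$ decrease from $\beta$. As long as $E_1<E_2$, \eqref{Qu} shows that $Q_2-Q_1\ge Q_2(\beta)-Q_1(\beta)>0$. Suppose that $\bar u>0$ is the first level at which $E_1=E_2$. There $p_1=p_2$ and $r_1<r_2$, so $(E_2-E_1)_u<0$ by \eqref{sys}. This is impossible, because $E_2-E_1>0$ just above $\bar u$. So the lower bound for $Q_2-Q_1$ holds on all of $(0,\beta]$, which contradicts $Q_1(0+)=Q_2(0+)=0$.
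\end{proof}

\section{An equivalent system and its variation}

For $\alpha>\beta$, consider \eqref{ode} with $u(0)=\alpha$. Near $r=0$ it is equivalent to
\begin{equation}\label{int}
u(r)=\alpha-\int_0^r\big(\rho h(\rho)\big)^{1/(m-1)}d\rho,\qquad h(\rho)=\int_0^1\tau^nf(u(\tau\rho))\,d\tau .
\end{equation}
Since $f$ is positive and $C^1$ near $\alpha$, the right-hand side is a $C^1$ contraction of a small ball of $C[0,r_0]$ when $r_0$ is small. So the solution is locally unique and is $C^1$ in $\alpha$. It is continued by \eqref{sys}. In particular, distinct radial solutions have distinct values $u(0)$.

Put $W=r^np^{m-1}=r^Nh$. If $f\ge c>0$ on $[\bar u,\alpha]$, then $p^{m-1}\ge cr/N$ until the level $\bar u$ is reached. So every level in $(\beta,\alpha)$ is reached at a finite radius. Let $\mathcal A$ be the set of $\alpha>\beta$ for which the level $\beta$ is also reached at a finite radius, denoted by $e^T$. Since $W$ increases, $p>0$ there. Hence $\mathcal A$ is open.

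Let a dot denote differentiation in $t=\log r$. At levels above $\beta$ set
\[
K=\frac Ff,\qquad s=\frac{np^m}E=k\Big(1-\frac FE\Big),\qquad z=\frac K{rp},\qquad Y=\frac{r^Nf}W,
\]
\begin{equation}\label{Pdef}
P=r^NE-NWK=Wrp\Big(\frac ns-Nz\Big).
\end{equation}
Then $0<s<k$ and $zY=n/s-1/m'$. If $\alpha\in\mathcal A$, then $s(T)=k$.

Let $D$ denote the derivative with respect to $\alpha$ \emph{at a fixed level}, and put
\[
\xi=D\log r,\qquad\eta=D\log p,\qquad\zeta=D\log E=\frac{s\eta}\mu,\qquad\psi=-\frac\xi\zeta .
\]

\begin{lemma}\label{ident}
We have
\begin{gather}
\dot s=(k-s)\Big(\frac1z-s\Big),\qquad \dot z=\frac1m-K'-\frac\mu s-(1-\mu)z,\label{sz}\\
\dot P=NWrp\Big(K'-\frac1m+\frac1N\Big),\label{Pdot}\\
\dot\xi=-\xi-\frac\mu s\zeta,\qquad\dot\zeta=s\xi+(s-n)\zeta .\label{lin}
\end{gather}
Wherever $\zeta\ne0$,
\begin{equation}\label{ric}
\dot\psi=\cS(s,\psi):=\frac\mu s+(N-2-s)\psi+s\psi^2 .
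\end{equation}
As $t\to-\infty$, we have $s\to0$, $P\to0$, $\zeta>0$, and
\begin{equation}\label{asy}
Y=N+O(s),\qquad z=\frac n{Ns}+O(1),\qquad\psi=-\frac ns+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Equations \eqref{sz} and \eqref{Pdot} follow from
\[
\dot u=-rp,\qquad\dot E=-sE,\qquad\dot F=-F/z,\qquad\dot W=YW,\qquad (m-1)\dot p=(Y-n)p .
\]
Applying $D$ to $(\log r)_u=-1/(rp)$ and $(\log E)_u=np^{m-1}/(rE)$ gives $\dot\xi=-\xi-\eta$ and $\dot\zeta=s(\xi+\zeta-(m-1)\eta)$. This is \eqref{lin}, and \eqref{ric} follows.

By \eqref{int}, both $s$ and $rp$ are comparable to $r^{m'}$ as $r\to0$. Also $Y=f(u)/h=N+O(s)$, which gives the expansion of $z$. At fixed $r$ we have $\partial_\alpha u=1+O(s)$ and $\partial_\alpha h=O(1)$. Hence $\xi=\partial_\alpha u/(rp)$ is positive and comparable to $1/s$. Since $p^{m-1}=rh$ and $\dot h=(Y-N)h$,
\[
(m-1)\eta=\xi+\frac{\partial_\alpha h}h+(Y-N)\xi=\xi+O(1).
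\]
Thus $\zeta>0$, and $\psi=-\mu\xi/(s\eta)=-n/s+O(1)$.
\end{proof}

\begin{lemma}\label{comp}
Let $-\infty<t_0\le\infty$.
\begin{itemize}
\item[(i)] Let $w$ and $c$ be continuous on $(-\infty,t_0)$. Suppose that $w$ is $C^1$ and $\dot w\le cw$ off a finite set. If $w$ is bounded near $-\infty$ and $\limsup_{t\to-\infty}c<0$, then $w\le0$.
\item[(ii)] All zeros of $\zeta$ are simple. At the first one, $\xi<0$, and $\psi\to+\infty$ from the left.
\item[(iii)] Let $\alpha\in\mathcal A$. Let $\Psi$ be continuous on $(-\infty,T]$ with $\Psi=-n/s+O(1)$ at $-\infty$. Suppose that $\Psi$ is $C^1$ and $\dot\Psi\ge\cS(s,\Psi)$ off a finite set. Then $\zeta>0$ and $\psi\le\Psi$ on $(-\infty,T]$. If $\dot\Psi>\cS(s,\Psi)$ on some interval, then $\psi(T)<\Psi(T)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\tau\to-\infty$ in $w(t)\le w(\tau)\exp\int_\tau^tc$.

(ii) The pair $(\xi,\zeta)$ is a non-trivial solution of \eqref{lin}. So at a zero of $\zeta$ we have $\dot\zeta=s\xi\ne0$, and at the first zero this derivative is negative.

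(iii) Up to the first zero of $\zeta$, the function $w=\psi-\Psi$ satisfies
\[
\dot w=cw-\big(\dot\Psi-\cS(s,\Psi)\big),\qquad c=N-2-s+s(\psi+\Psi).
\]
By \eqref{asy}, $w$ is bounded and $c\to-N$ as $t\to-\infty$. So $w\le0$ by (i), and then $\zeta$ has no zero by (ii). The strict inequality follows from the same identity.
\end{proof}

Call $\alpha$ \emph{admissible} if $\alpha\in\mathcal A$ and $rp\ge(\mu-1)\beta$ at the level $\beta$. The second requirement is void for $N\le m$. For $N>m$ it is a lower bound for $Q(\beta)$.

\begin{proposition}\label{red}
Assume $(F_1)$. If $\zeta(T)>0$ and $\psi(T)<1/j$ for every admissible $\alpha$, then \eqref{P} has at most one radial solution.
\end{proposition}

\begin{proof}
Since $D\log Q=\zeta(1/j-\psi)$, the hypothesis says that $E(\beta)$ and $Q(\beta)$ have positive derivatives at each admissible $\alpha$.

Suppose that there are two radial solutions, with central values $\alpha_1<\alpha_2$. By Proposition~\ref{sep}(i), $\alpha_1$ is admissible. Let $[\alpha_1,\alpha^*)$ be the largest interval of this form contained in $\mathcal A$. Admissibility cannot be lost while $Q(\beta)$ increases. So all points of this interval are admissible, and $E(\beta)$ and $Q(\beta)$ increase strictly on it.

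Suppose that $\alpha^*<\infty$. For $\alpha\in[\alpha_1,\alpha^*)$, the energy at every level in $(\beta,\alpha)$ is at least $E_1(\beta)>0$. By continuity the same holds for $\alpha^*$. For that solution $p$ stays away from $0$ as $u\downarrow\beta$. Hence $\alpha^*\in\mathcal A$, which is impossible because $\mathcal A$ is open.

Therefore $E_1(\beta)<E_2(\beta)$ and $Q_1(\beta)<Q_2(\beta)$, contrary to Proposition~\ref{sep}(ii).
\end{proof}

\section{Proof of Theorem \ref{main}(i) for $N\ge m$}\label{s4}

The next result is valid for all $N\ge2$ and $m>1$. For $N\ge m$ it is Theorem~\ref{main}(i).

\begin{proposition}\label{dN}
If $(F_1)$ and $(F_2)_N$ hold, then \eqref{P} has at most one radial solution.
\end{proposition}

\begin{proof}
Let $\alpha$ be admissible and put $\theta_0=\frac1m-\frac1N$.

\textbf{Step 1.} \emph{$P\ge0$ on $(-\infty,T)$, and $P\not\equiv0$.}

If $N\le m$, then $P\ge0$ by \eqref{Pdot}. Let $N>m$, so that $\theta_0=1/m^*$. Condition $(F_2)_N$ says that $K-\theta_0u$ has non-negative derivative wherever it is positive. So there is $u_0\in[\beta,\infty]$ such that $K-\theta_0u$ is positive exactly for $u>u_0$. At levels above $u_0$, \eqref{Pdot} again gives $P\ge0$. At levels in $(\beta,u_0]$ we have $K\le\theta_0u$, so
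\[
P\ge P_0:=r^NE-N\theta_0uW,\qquad\dot P_0=Nr^Nf\,(K-\theta_0u)\le0 .
\]
Consequently, at these levels,
\[
P\ge P_0(T)=\frac W{m'}\big(rp-(\mu-1)\beta\big)\Big|_{t=T}\ge0 .
\]

In all cases $\log F\to-\infty$ as $u\downarrow\beta$. Thus $1/K=(\log F)'$ is unbounded, and $K\to0$ along a sequence of levels tending to $\beta$. Along this sequence $P$ tends to the value of $r^NE$ at $T$, which is positive.

\textbf{Step 2.} Take $\Psi=1-n/s$. A computation gives $\cS(s,\Psi)=(k-s)/s$. By \eqref{sz} and \eqref{Pdef},
\[
\dot\Psi-\cS(s,\Psi)=\frac{k-s}{sz}\Big(\frac ns-Nz\Big)=\frac{k-s}{sz}\,\frac P{Wrp}\ge0,
\]
with strict inequality on some interval. Lemma~\ref{comp}(iii) yields $\zeta(T)>0$ and $\psi(T)<1-n/k=1/m\le1/j$. Now apply Proposition~\ref{red}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume that a radial solution exists. Along it, $p^m/m'+\int_b^uf$ is non-increasing, so $\int_0^b|f|<\infty$. The first paragraph of the proof of Proposition~\ref{mono} gives $F(u(0))>0$. Hence $(F_1)$ holds with some $\beta\ge b$.

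For $u>\beta$ and $b<v<u$, hypothesis $(H_2)$ gives
\[
uf(u)\ge uf(u)-vf(v)=\int_v^u(1+g)f\ge(1+g(u))\int_v^uf .
\]
Let $v\downarrow b$ and use $\int_b^uf\ge F(u)>0$. We obtain $uf\ge(1+g)F$, an inequality that is trivial where $1+g<0$. Therefore
\[
\Big(\frac Ff\Big)'=1-\frac{gF}{uf}\ge\frac F{uf}.
\]
The last term exceeds $\theta_0$ wherever $uf<m^*F$. So $(F_2)_N$ holds.
\end{proof}

\begin{proof}[Verification of Remark \ref{powers}]
For \eqref{three}, $f/u^{q_1}$ is increasing, and $(F_1)$ follows. For $u>\beta$ put $G=uf/F$. Condition $(F_2)_N$ means that $uG'\le G(1-\theta_0G)$ wherever $G<m^*$, and the right-hand side is positive there.

Let $b_i=q_i+1$, and let $\vartheta_i$ be the $i$-th term of $F$ divided by $F$. Then $\sum\vartheta_i=1$, $\sum\vartheta_ib_i=G$ and $\sum\vartheta_ib_i^2=uG'+G^2$. Since $\vartheta_1<0$,
\[
uG'+(G-b_2)(G-b_3)=\vartheta_1(b_1-b_2)(b_1-b_3)\le0 .
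\]
This settles the case $G\notin(b_2,b_3)$. If $b_2<G<b_3$, then $G-b_2\le G(b_3-b_2)/b_3\le G/b_3$ and $b_3-G\le b_3(1-\theta_0G)$. Multiplying these two bounds gives the condition.
\end{proof}

\section{Proofs of Theorems \ref{main}(i) and \ref{value} for $2\le N<m$}

\subsection{The model equation}

In this subsection $N\ge2$ and $m>1$ are arbitrary, $0<d<N$, and $d\le k$. We apply Lemma~\ref{ident} and Lemma~\ref{comp}(i),(ii) to the solution $U$ for the model \eqref{model}. Their proofs use only that $F$ and $f$ are positive and $C^1$ at the levels visited.

Here $K=1+\theta u$, so
\begin{equation}\label{msz}
\dot s=(k-s)\Big(\frac1z-s\Big),\qquad\dot z=\frac1d-\frac\mu s-(1-\mu)z .
\end{equation}
Since $d<N$, \eqref{Pdot} gives $P<0$, that is, $z>n/(Ns)$. So $\frac d{dt}\log F_d(U)=-1/z$ is bounded, and $U$ exists for all $t\in\R$.

By \eqref{msz}, the pair $(z-\frac1d,\,1-sz)$ solves \eqref{lin}. By \eqref{asy}, $1-sz\to1/N$ and $(\frac1d-z)/(1-sz)=-n/s+O(1)$ as $t\to-\infty$. Apply Lemma~\ref{comp}(i) to the difference of this quotient and $\psi$, with either sign. The two coincide near $-\infty$, and so
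\begin{equation}\label{var}
(\xi,\zeta)\text{ is a positive constant multiple of }\Big(z-\frac1d,\ 1-sz\Big).
\end{equation}
Now $|U'|^m/F_d(U)=m's/(k-s)$, and $\dot s$ has the sign of $\zeta$. As the zeros of $\zeta$ are simple, \emph{$d$ is monotone if and only if $\zeta>0$ on $\R$}. Wherever $\zeta>0$, \eqref{var} gives
\begin{equation}\label{dpsi}
1-d\psi=\frac{d-s}{1/z-s}.
\end{equation}

\begin{lemma}\label{limit}
\begin{itemize}
\item[(i)] At the first zero of $\zeta$, if there is one, $s>d$.
\item[(ii)] If $d$ is monotone, then $s\uparrow d$ and $z\to1/d$ as $t\to\infty$. Moreover $|d-(N-2)|\ge2\sqrt\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) At that point $z=1/s$ by \eqref{var}, and $z<1/d$ because $\xi<0$.

(ii) We have $s\uparrow s_\infty\le k$ and $n/(Ns)<z<1/s$. So $z$, $1/z$, $\dot z$ and $\dot s$ are bounded for large $t$.

\textbf{Case 1:} $s_\infty<k$. The function $\dot s$ is integrable and uniformly continuous near $+\infty$, so it tends to $0$. Hence $z\to1/s_\infty$ and $\dot z\to1/d-1/s_\infty$. It follows that $s_\infty=d$.

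\textbf{Case 2:} $s_\infty=k$ and $\mu\ge1$. The lower bound for $z$ gives $\dot z\ge\frac1d-\frac k{Ns}\to\frac1d-\frac1N>0$, which is impossible.

\textbf{Case 3:} $s_\infty=k$ and $\mu<1$. The linear equation for $z$ gives $z\to(\frac1d-\frac\mu k)/(1-\mu)$. This limit is at most $1/k$, and $d\le k$. So $d=k$ and $z\to1/d$.

Finally, $\psi$ solves \eqref{ric} for all $t$. If $\cS(d,\cdot)$ had no real root, then $\dot\psi\ge c(1+\psi^2)$ for large $t$ with $c>0$, and $\psi$ would blow up. So the discriminant $(d-N+2)^2-4\mu$ is non-negative.
\end{proof}

\subsection{Proof of Theorem \ref{value}}

For the rest of this section $2\le N<m$, and $a=\sqrt\mu\in(0,1)$. Note that $k-d_-=(1-a)^2$. We need three properties of $\cS$:
\begin{gather}
\cS(k,1/k)=0,\qquad\partial_\psi\cS(k,1/k)=1-\mu,\label{S0}\\
\partial_s\cS=-\mu/s^2-\psi(1-\psi)<0\quad\text{for }0\le\psi\le1,\label{S1}\\
\text{if }0<s<k,\text{ then every real root of }\cS(s,\cdot)\text{ is less than }1/k.\label{S2}
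\end{gather}
The first two are direct computations, and they imply $\cS(s,1/k)>0$ for $s<k$. So real roots lie on one side of $1/k$. Their sum is $1-\frac{N-2}s\le\frac{1+\mu}k<\frac2k$, which proves \eqref{S2}.

\textbf{Step 1.} \emph{The minimum exists and $d_*<k$.}

By Lemma~\ref{limit}(i), $k$ is monotone. The set of monotone $d\in[d_-,k]$ is closed by continuous dependence. So $d_*$ exists.

Consider $d=k$. By \eqref{dpsi} and Lemma~\ref{limit}(ii), $(\frac1k-\psi)/(k-s)\to+\infty$ as $t\to\infty$. Fix $M>0$ with $(1-\mu)M>-\partial_s\cS(k,1/k)$, and put $\psi_0=\frac1k-M(k-s(t_0))$. For large $t_0$, Taylor expansion and \eqref{S0} give
\[
0<\psi_0<1,\qquad\psi(t_0)<\psi_0,\qquad\cS(s(t_0),\psi_0)<0 .
\]
Fix such $t_0$ and $\psi_0$. For $d<k$ close to $k$ these inequalities persist, and $s<d$ on $(-\infty,t_0]$. So $\zeta>0$ on that interval, by Lemma~\ref{limit}(i). After $t_0$, as long as $\zeta>0$, the function $s$ increases. Then $\cS(s,\psi_0)<0$ by \eqref{S1}, and so $\psi<\psi_0$. By Lemma~\ref{comp}(ii), $\zeta$ never vanishes. Thus $d$ is monotone, and $d_*<k$.

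\textbf{Step 2.} \emph{If $m\ge4N-3$, that is, $a\le\frac12$, then $d=d_-$ is monotone.}

Put $\kappa=(n+a)/d>1$ and $\Phi(s)=\kappa-n/s$. For $0<s\le d$ we have $d\Phi\le a$, and
\begin{align*}
s\,\cS(s,\Phi)&=(d-s)L_1(s),& L_1(s)&=\kappa^2(d-s)+\kappa s-n,\\
s(1-d\Phi)&=L_2(s),& L_2(s)&=dn-(n+a-1)s .
\end{align*}
Both $L_1$ and $L_2$ are affine and decreasing, so $L_1L_2-n(k-s)$ is convex. It vanishes at $s=0$, and at $s=d$ it equals $(1-a)(2a-1)(n+a)\le0$. It is therefore non-positive on $[0,d]$, which means that
\[
\cS(s,\Phi)\le\Phi'(s)\frac{(k-s)(d-s)}{1-d\Phi}.
\]
Let $(-\infty,t_0)$ be the largest interval on which $s<d$. There $\zeta>0$. By \eqref{dpsi}, $1-d\psi>0$ and $\dot s=(k-s)(d-s)/(1-d\psi)$. Hence $w=\psi-\Phi(s)$ satisfies
\[
\dot w\le\Big[N-2-s+s(\psi+\Phi)-\frac{d\,\Phi'(s)(k-s)(d-s)}{(1-d\psi)(1-d\Phi)}\Big]w .
\]
Lemma~\ref{comp}(i) gives $\psi\le\Phi$. Then $\dot s\le k(d-s)/(1-a)$, so $t_0=\infty$ and $d$ is monotone.

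\textbf{Step 3.} \emph{If $m$ is close to $N$, then $d_*>d_-$.}

Let $d=d_*$ and $m\downarrow N$, so that $d\to N$. In the limiting model $m=d=N$ we have $P\equiv0$. There $z=n/(Ns)$ and $\dot s=s(N-s)/n$, so $z\to n/N^2<1/N$. By continuous dependence there are $t_0$ and $c>0$ such that $\frac1d-z(t_0)\ge c$ for all $m$ close to $N$.

Since $s<d$, \eqref{msz} gives $\frac d{dt}(\frac1d-z)\ge-(1-\mu)(\frac1d-z)$. Therefore, for $t\ge t_0$,
\[
-\frac d{dt}\log(k-s)=\frac1z-s\ge d^2\Big(\frac1d-z\Big)\ge cd^2e^{-(1-\mu)(t-t_0)} .
\]
Integration gives $k-d_*\le k\exp(-cd^2/(1-\mu))$. For $\mu$ close to $1$ this is smaller than $(1-a)^2=k-d_-$. \qed

\subsection{A barrier from the critical model}

Let $d=d_*$. Along the model, $s$ increases from $0$ to $d$ with $\dot s>0$. So we may write $z=\cZ(s)$ and $\psi=\Psi_0(s)$ for $0<s<d$.

\begin{lemma}\label{barrier}
There are $s_1\in(0,d]$ and $\psi_1\in(0,1/k)$ such that $\Psi_0'>0$ on $(0,s_1)$, $\Psi_0(s)\to\psi_1$ as $s\uparrow s_1$, and $\cS(s_1,\psi_1)=0$.
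\end{lemma}

\begin{proof}
We first show that $\dot\psi>0$ as long as $\psi\le0$. Put $\phi=s\psi$. From \eqref{ric}, \eqref{msz}, \eqref{var} and $zY=n/s-1/m'$ we find
\[
\dot\phi=(\phi-1)(\phi-\mu)+m'Y\phi,\qquad
\frac{z\dot Y}Y=Nz-\frac ns-\frac1d=-\frac{(1-sz)(\phi+n)}s .
\]
Since $F_d'$ is increasing, $Y=F_d'(U)/h<N$. Also $Y\to N$ as $t\to-\infty$. So $\dot Y<0$, and hence $\phi>-n$, along a sequence of times tending to $-\infty$. At a point where $\phi=-n$ we would have $\dot\phi=k(N-Y)>0$. Therefore $\phi>-n$ and $\dot Y<0$ on $\R$.

As $\phi\to-n$ at $-\infty$, we have $\dot\phi>0$ along a sequence of times tending to $-\infty$. At a zero of $\dot\phi$ with $\phi\le0$, necessarily $\phi<0$ and $\ddot\phi=m'\phi\dot Y>0$. So $\dot\phi$ cannot reach $0$ while $\phi\le0$. Since $\dot s>0$, it follows that $\psi=\phi/s$ has positive derivative as long as $\psi\le0$.

If $\dot\psi$ has a first zero, let $(s_1,\psi_1)$ be the value of $(s,\psi)$ there. Then $\psi_1>0$. If $\dot\psi>0$ on $\R$, then $\psi<1/d$ by \eqref{dpsi}, so $\psi$ increases to a root $\psi_1$ of $\cS(d,\cdot)$. This root is positive because $d>N-2$, and we take $s_1=d$. In both cases $s_1<k$, so $\psi_1<1/k$ by \eqref{S2}.
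\end{proof}

\subsection{Proof of Theorem \ref{main}(i) for $2\le N<m$}

Assume $(F_1)$ and $(F_2)_d$ with $d=d_*$, and let $\alpha\in\mathcal A$. Now $s$, $z$ and $\psi$ refer to the solution for $f$. By \eqref{sz},
\begin{equation}\label{zineq}
\dot z\le\frac1d-\frac\mu s-(1-\mu)z\qquad\text{on }(-\infty,T).
\end{equation}
Since $s(T)=k>d$, there is a first time $T_0<T$ at which $s=d$.

\textbf{Step 1.} \emph{$z\le\cZ(s)$ on $(-\infty,T_0)$.}

By \eqref{msz},
\[
\cZ'(s)\,(k-s)\Big(\frac1{\cZ}-s\Big)=\frac1d-\frac\mu s-(1-\mu)\cZ .
\]
In particular $\cZ'<0$ for small $s$. The function $w=z-\cZ(s)$ is bounded near $-\infty$ by \eqref{asy}, and \eqref{zineq} gives
\[
\dot w\le\Big[-(1-\mu)+\frac{(k-s)\cZ'(s)}{z\,\cZ(s)}\Big]w .
\]
So $w\le0$ by Lemma~\ref{comp}(i). Consequently $z(T_0)\le1/d$, and
\begin{equation}\label{speed}
\dot s\ge(k-s)\Big(\frac1{\cZ(s)}-s\Big)>0\qquad\text{on }(-\infty,T_0).
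\end{equation}

\textbf{Step 2.} \emph{$s\ge d$ on $[T_0,T]$.}

Put
\[
\ell=\frac a{1-a},\qquad\sigma=\frac1s-\frac1d,\qquad\Gamma=z-\frac1d+\ell\sigma,\qquad A=\frac{k/s-1}z>0 .
\]
From \eqref{sz} and \eqref{zineq},
\[
\dot\sigma=A\big(\Gamma-(1+\ell)\sigma\big),\qquad
\dot\Gamma\le(\ell A-1+\mu)\Gamma+a\Big(1-\frac A{(1-a)^2}\Big)\sigma .
\]
If $\sigma\le0<\Gamma$, then $s\ge d$ and $z>1/d$. Hence $A\le k-d\le(1-a)^2$, and the last term is non-positive.

It follows that, on each compact subinterval of $[T_0,T)$, the Lipschitz function $\Theta=\sigma_++\Gamma_+$ satisfies $\dot\Theta\le C\Theta$ almost everywhere for some constant $C$. By Step 1, $\Theta(T_0)=0$. So $\Theta\equiv0$, which proves the claim.

\textbf{Step 3.} Let $T_1\le T_0$ be the first time at which $s=s_1$. Define $\Psi=\Psi_0(s)$ for $t<T_1$, and $\Psi=\psi_1$ for $T_1\le t\le T$. For $t<T_1$, Lemma~\ref{barrier} and \eqref{speed} give
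\[
\dot\Psi\ge\Psi_0'(s)(k-s)\Big(\frac1{\cZ(s)}-s\Big)=\cS(s,\Psi).
\]
For $t>T_1$ we have $s\ge s_1$, by Steps 1 and 2. So $\cS(s,\psi_1)\le0=\dot\Psi$ by \eqref{S1}. Lemma~\ref{comp}(iii) now yields $\zeta(T)>0$ and $\psi(T)\le\psi_1<1/k=1/j$. Proposition~\ref{red} completes the proof. \qed

\section{Proof of Theorem \ref{main}(ii)}

It suffices to treat $d<d_*$ close to $d_*$. Such a $d$ is not monotone. If $N<m$ and $d_*>d_-$, this is the definition of $d_*$. In the other cases $|d-(N-2)|<2\sqrt\mu$, and Lemma~\ref{limit}(ii) applies.

\textbf{Step 1.} \emph{The upper part of $f$.}

Along the model solution, $\zeta$ has a first zero, at some level $\bar u<0$. There $\eta=0$ and $\xi<0$. Consider $V=r^{j/m}p$ at the level $\bar u$ as a function of the central value. It has negative derivative at $0$, and it tends to $0$ as the central value decreases to $\bar u$. So there are central values $\bar u+\gamma_i$, with $0<\gamma_1<\gamma_2<\gamma_3$, whose data $(r_i,p_i)$ at the level $\bar u$ satisfy
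\[
V_2>\max\{V_1,V_3\}.
\]
Extend $\tilde K(v)=1+\theta(\bar u+v)$ from $[0,\gamma_3]$ to a smooth positive function on $[0,\infty)$ with $\theta\le\tilde K'<1$. Put
\[
\tilde F(v)=F_d(\bar u)\exp\int_0^v\frac{d\tau}{\tilde K(\tau)},\qquad\tilde f=\tilde F' .
\]
Then $\tilde f>0$ and $\tilde f'>0$, and $\tilde F(v)=F_d(\bar u+v)$ on $[0,\gamma_3]$.

\textbf{Step 2.} \emph{A limiting problem.}

For $b>0$, take the nonlinearity equal to $\tilde f(u-b)$ for $u>b$ and to $0$ for $u\le b$. The solution with central value $\alpha_i=b+\gamma_i$ reaches the level $b$ with data $(r_i,p_i)$. After that, $r^\mu p$ is constant. Let $\pi_i$ be the value of $p$ at the level $0$. If that level is not reached, then $p\to0$, and we put $\pi_i=0$. We choose $b$ so that
\begin{equation}\label{order}
\pi_2>\max\{\pi_1,\pi_3\}.
\end{equation}
If $N<m$, then
\[
\pi_i=V_i\Big(r_i^{1-\mu}+\frac{(1-\mu)b}{V_i}\Big)^{-\mu/(1-\mu)},
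\]
so $\pi_2/\pi_i\to(V_2/V_i)^{1/(1-\mu)}$ as $b\to\infty$. If $N=m$, then $\pi_i=(V_i/r_i)e^{-b/V_i}$. In both cases \eqref{order} holds for large $b$. If $N>m$, then $rp=V_i-(\mu-1)(b-u)$ below the level $b$. The choice $\max\{V_1,V_3\}<(\mu-1)b<V_2$ then gives $\pi_1=\pi_3=0<\pi_2$.

Now fix $\Lambda$ with $\max\{\pi_1,\pi_3\}^m/m'<\Lambda<\pi_2^m/m'$.

\textbf{Step 3.} \emph{The nonlinearity.}

For large $l\in\mathbb N$ choose $f_l\in C^\infty[0,\infty)$ such that:
\begin{itemize}
\item $f_l(0)=0>f_l'(0)$, $f_l<0$ on $(0,b)$, and $\int_0^bf_l=-\Lambda$;
\item $f_l\to0$ uniformly on $[\varepsilon,b]$ for each $\varepsilon>0$;
\item $0<f_l(u)\le\tilde f(u-b)$ for $u>b$, with equality for $u\ge b+1/l$.
\end{itemize}
The primitives of the $f_l$ converge, locally uniformly on $(0,\infty)$, to the function equal to $-\Lambda$ on $(0,b]$ and to $-\Lambda+\tilde F(u-b)-\tilde F(0)$ on $[b,\infty)$. We use this primitive to define $E$ in the limiting problem. By \eqref{sys}, the three solutions for $f_l$ converge to those of Step 2 on compact sets of positive levels reached by the latter.

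For $i=1,3$ the limiting solution has $E<0$ at some positive level. So the same is true for large $l$.

For $i=2$ the limiting solution has $E\ge3\delta:=\pi_2^m/m'-\Lambda>0$. Below the level $b$, the quotient $p^{m-1}/r$ decreases along the solution for $f_l$. So $E_u\le C$ there, with $C$ independent of large $l$. Take $\varepsilon\in(0,b)$ with $C\varepsilon<\delta$. For large $l$ we have $E\ge2\delta$ at the level $\varepsilon$, and then $p^m/m'\ge E\ge\delta$ at all lower levels. This solution therefore reaches $0$ at a finite radius with $p>0$.

Since the limiting primitive is positive at $\alpha_2$, the function $f=f_l$ satisfies $(F_1)$ with $\beta>b+1/l$ once $l$ is large. Fix such an $l$. For $u>\beta$ we have $f(u)=\tilde f(u-b)$, $f'(u)>0$ and $F(u)\le\tilde F(u-b)$. Hence
\[
\Big(\frac Ff\Big)'=1-\frac{Ff'}{f^2}\ge\tilde K'(u-b)\ge\frac1m-\frac1d .
\]

\textbf{Step 4.} \emph{Two solutions.}

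For $\alpha\in[\alpha_1,\alpha_3]$, follow the solution as long as $u>0$ and $p>0$. Let $\mathcal U$ be the set of $\alpha$ for which $E$ takes a negative value. Let $\mathcal O$ be the set of $\alpha$ for which $u$ reaches $0$ at a finite radius with $p>0$. These sets are relatively open, and they are disjoint because $E$ decreases. By Step 3, $\alpha_1,\alpha_3\in\mathcal U$ and $\alpha_2\in\mathcal O$. So each of the intervals $(\alpha_1,\alpha_2)$ and $(\alpha_2,\alpha_3)$ contains a point outside $\mathcal U\cup\mathcal O$.

Let $\alpha$ be such a point, and let $u_*\ge0$ be the infimum of the levels reached. As $u\downarrow u_*$, the slope $p$ has a limit, because $E$ is monotone. This limit is $0$: otherwise the solution could be continued, or $\alpha$ would belong to $\mathcal O$. Thus $F(u_*)=\lim E\ge0$.

If $u_*>0$, then $u_*\ge\beta$. In that case $f$ has a positive lower bound $c$ on $[u_*,\alpha]$, and $p^{m-1}\ge cr/N$ contradicts $p\to0$. Therefore $u_*=0$, and $u$ is a radial solution of \eqref{P}. This gives two distinct radial solutions. \qed

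\end{document}
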